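\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cor}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\e}{\epsilon}

\begin{document}

\title{A converse to Mazur's inequality for symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
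Let $X=G/H$ be a symmetric variety, and let $L$ be a complete discretely valued field whose residue field is algebraically closed, of characteristic zero or large. We determine when the $H(L)$-orbit of a regular semisimple point of $X(L)$ meets the union of the Cartan double cosets bounded by a given coweight. This solves the non-emptiness problem for the closed multiplicative affine Springer fibers of $X$. Mazur's inequality and the equality of Kottwitz invariants, which decide the question in the group case, are no longer sufficient. We show that there is exactly one further obstruction, with values in an explicit elementary abelian $2$-group.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $G$ be a connected reductive group, $\theta$ an involution of $G$ and $H=G^\theta$. We identify the symmetric variety $X=G/H$ with its image in $G$ under $g\mapsto g\theta(g)^{-1}$. At the unramified places, the geometric side of the relative trace formula for $X$ consists of integrals of spherical functions over $H$-orbits. It thus compares two decompositions of the set of points of $X$ over a local field:
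\begin{itemize}
\item the orbits of $H$ acting by conjugation, each of which has a Newton point;
\item the intersections with the Cartan double cosets of $G$, which are indexed by dominant coweights.
\end{itemize}
The first thing to ask about these integrals is where they are nonzero, that is, which pieces of the two decompositions meet. We study the geometric form of this question, in which the residue field is algebraically closed.

\subsection{} Let $L$ be a complete discretely valued field with ring of integers $\cO$, uniformizer $t$ and algebraically closed residue field. It may be of equal or mixed characteristic. We assume that the residue characteristic is zero or larger than a bound depending only on $(G,\theta)$.

Let $A$ be a maximal $\theta$-split torus and $\lambda$ a dominant cocharacter of $A$. Let $G_{\le\lambda}$ be the union of the double cosets $G(\cO)t^\mu G(\cO)$ that lie below $\lambda$ in the Bruhat order. For a regular semisimple $\gamma\in X(L)$, put
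$$X(\lambda,\gamma)=\{g\in H(L)/H(\cO);\ g^{-1}\gamma g\in G_{\le\lambda}\}.$$
This is the analogue for $X$ of a closed Kottwitz--Viehmann variety, or multiplicative affine Springer fiber.

The element $\gamma$ has a Newton point $\nu_\gamma$ and a Kottwitz invariant $\kappa_G(\gamma)\in\pi_1(G)$. Let $\lambda^\sharp$ be the class of $\lambda$ in $\pi_1(G)$. Under condition (1) below, we attach to $(\gamma,\lambda)$ a $\theta$-stable reductive subgroup $M\subset G$ and an element $o(\gamma,\lambda)$ of the elementary abelian $2$-group $\pi_0(M^\theta)$; see \S\ref{def-o}. Our main result is the following.

\begin{thmA}
The set $X(\lambda,\gamma)$ is nonempty if and only if
\begin{enumerate}
\item $\nu_\gamma\le\lambda$ and $\kappa_G(\gamma)=\lambda^\sharp$, and
\item $o(\gamma,\lambda)=1$.
\end{enumerate}
\end{thmA}

Condition (2) is automatic if every simple restricted coroot occurs in $\lambda-\nu_\gamma$. It is also automatic for $GL_{2n}/Sp_{2n}$ and $GL_{m+n}/GL_m\times GL_n$. For $GL_n/O_n$ it says that certain sums of eigenspaces of the symmetric matrix $\gamma$ have discriminants of even valuation. See \S\ref{examples}.

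\subsection{} In the group case $X=(G_0\times G_0)/G_0$, the necessity of (1) is the linear version of Mazur's inequality. It was proved by Kottwitz and Viehmann \cite{KV}, together with a Hodge--Newton decomposition. The converse was proved by Chi \cite[\S3]{Ch}, who follows Bouthier \cite{Bo} in using the Steinberg section of the Vinberg monoid. This criterion is part of the local theory behind Wang's work \cite{Wa} on the fundamental lemma for the spherical Hecke algebra.

For other symmetric varieties, the global counterpart of $X(\lambda,\gamma)$ was introduced by Gallego and Garc\'ia-Prada \cite{GG}. The closest local results known to us concern $\lambda=0$ or the Lie algebra. Leslie \cite{Le} carries out descent by the topological Jordan decomposition for a unitary symmetric variety. Hameister and Leslie \cite{HL} study the affine Springer fibers of the Lie algebras of unitary Friedberg--Jacquet varieties; they obtain a dimension formula and a cohomological obstruction to the non-vanishing of $\kappa$-orbital integrals. Romano and Thorne \cite{RT} and Laga \cite{La} find integral representatives for certain rational orbits in Vinberg representations. We know of no earlier criterion for general $X$ and $\lambda$.

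\subsection{} The proof in the group case does not carry over. Stabilizers in $H$ can be disconnected, so a geometric orbit may contain several $H(L)$-orbits. A section of the invariant quotient meets only one of them, and the answer depends on the orbit.

For example, let $G=SL_2$ and let $H$ be the diagonal torus. Then $X$ consists of the matrices with equal diagonal entries. Take
$$\gamma=\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix}.$$
Condition (1) holds for $\lambda=0$. But conjugation by $H(L)$ multiplies the off-diagonal entries by squares, so $X(0,\gamma)=\emptyset$. The orbit of $\gamma$ meets the double coset of $\mathrm{diag}(t^n,t^{-n})$ exactly when $n$ is odd. Thus single double cosets are subject to further parity conditions, which we do not determine.

\subsection{} The main work is to show that (1) and (2) are sufficient. He \cite{He} proved the converse to Mazur's inequality for unions of affine Deligne--Lusztig varieties by treating the maximal Newton stratum first and reaching the others through closure relations. We use that scheme of proof. The specialization statement needed here is the following (Theorem \ref{split}).

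\begin{thmB}
Let $G$ be adjoint and simple, and suppose that $A$ is a maximal torus. Assume that $\kappa_G(\gamma)=\lambda^\sharp$ and that every simple coroot has positive coefficient in $\lambda-\nu_\gamma$. Then there is $y\in X(\cO[[\e]][1/t])$ whose value at $\e=0$ is $H(L)$-conjugate to $\gamma$, and which is $H(\cO')$-conjugate to an element of $t^\lambda A(\cO')$. Here $\cO'$ is the completed local ring of $\cO[[\e]]$ at the prime $(t)$.
\end{thmB}

Its proof has three ingredients:
\begin{itemize}
\item a deformation of the invariants of $\gamma$ whose monodromy contains a Coxeter element;
\item an existence theorem for torsors on $\Spec\cO[[\e]]$ with prescribed behavior along finitely many curves (Proposition \ref{approx});
\item the extension of torsors across the closed point of a regular surface \cite{CS}.
\end{itemize}
The use of the last ingredient to produce integral representatives is due to Romano and Thorne \cite{RT}; see also \cite{La}. In their work the torsor on the surface comes from a point of a Jacobian. Proposition \ref{approx} takes the place of that construction, and it reaches every rational orbit.

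\subsection{} To pass from Theorem B to a general $X$, we show that (2) allows us to conjugate $\gamma$ into a subgroup of $M$ having $A$ as a maximal torus. The necessity of (2) combines the Hodge--Newton decomposition with the topological Jordan decomposition. We prove it in Section \ref{nec} by a direct argument that handles both at once.

\section{Preliminaries}

\subsection{} Let $(G,\theta)$ be defined over $\bar\QQ$. Write $\iota(g)=\theta(g)^{-1}$, so that $X=\{g\iota(g);\ g\in G\}$. We refer to \cite{Ri} for the structure theory of $X$.

Fix a torus $A$ that is maximal among those on which $\theta$ acts by inversion, and a maximal torus $T\supset A$. Then $T$ is $\theta$-stable and $A\subset X$. Let $\Phi$ and $W$ be the root system and Weyl group of $T$. The nonzero restrictions of roots to $A$ form a possibly non-reduced root system $\Sigma$, with Weyl group $N_H(A)/Z_H(A)$. If $\beta\in\Phi$ restricts to $\alpha\in\Sigma$, then $\beta^\vee-\theta\beta^\vee$ is a positive multiple of $\alpha^\vee$.

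Choose compatible positive systems in $\Phi$ and $\Sigma$. Let $\Delta\subset\Phi$ be the set of simple roots, and $\Delta_0$ the subset of those trivial on $A$. The simple roots of $\Sigma$ are the restrictions of $\Delta-\Delta_0$. The involution $\theta$ fixes the roots trivial on $A$ and sends the other positive roots to negative roots. For $J\subset\Delta$, let $\Phi_J$ and $W_J$ be the corresponding root system and Weyl group.

\subsection{}\label{pi0} Let $M$ be a $\theta$-stable connected reductive subgroup containing $Z_G(A)$. There are finitely many such subgroups. Let $\Phi_M$ and $\Sigma_M$ be its roots and restricted roots, with the induced positive systems. The fundamental group of $(M/M^\theta)(\mathbb C)$ is $X_*(A)/\ZZ\Sigma_M^\vee$ by \cite[Ch.~VI]{Lo}. The homotopy sequence of $M\to M/M^\theta$ then shows that $\mu\mapsto\mu(-1)$ induces an isomorphism
\[\tag{a} X_*(A)\big/\big((1-\theta)X_*(T)+\ZZ\Sigma_M^\vee\big)\cong\pi_0(M^\theta).\]
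For a simply connected semisimple group, the fixed point group is connected \cite[Theorem 8.1]{St2}, so the symmetric variety is simply connected. Applied to the simply connected cover of the derived group of $M$, this gives
\[\tag{b} X_*(A)\cap\ZZ\Phi_M^\vee=\ZZ\Sigma_M^\vee.\]

\subsection{}\label{splitsub} We need a variant of the split subgroup of Kostant and Rallis \cite{KR}. The roots $\alpha\in\Sigma_M$ with $2\alpha\notin\Sigma_M$ form a reduced root system with coroot lattice $\ZZ\Sigma_M^\vee$. The lattice they span contains no other element of $\Sigma_M$. Let $\alpha_i$ be the simple roots of this system. Choose $e_i$ in the $\alpha_i$-weight space of $\mathrm{Lie}\,M$ with $[e_i,-\theta e_i]=\alpha_i^\vee$. The elements $e_i$ and $-\theta e_i$ satisfy the Serre relations for weight reasons.

We obtain a $\theta$-stable connected reductive subgroup $M'\subset M$ with maximal torus $A$ and simple roots $\alpha_i$. It comes with root homomorphisms $\phi_i:SL_2\to M'$ that intertwine the transpose with $\iota$.

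Let $\cN$ be the normalizer of $A$ in $(M^\theta)^\circ$. Its identity component is $Z_H(A)^\circ$. Let $\cN'\subset (M'^\theta)^\circ$ be the finite group generated by the elements $n_i=\phi_i\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in\phi_i(SO_2)$. Then
\[\tag{a} \cN'\to\pi_0(\cN)\text{ is surjective.}\]
Indeed, $\cN'$ maps onto the Weyl group of $\Sigma_M$. By \S\ref{pi0}(a) for $Z_G(A)$ and for $M$, the kernel of $\pi_0(Z_H(A))\to\pi_0(M^\theta)$ is generated by the elements $\alpha_i^\vee(-1)=n_i^2$.

\subsection{}\label{field} The objects above, and those constructed over $\bar\QQ$ in \S\ref{tilde}, \S\ref{path} and \S\ref{proj}, form a finite collection of groups, representations and morphisms that depends only on $(G,\theta)$. We spread them out over a ring $\cO_E[1/N]$, with $E$ a number field containing $\sqrt{-1}$ and $\sqrt2$. We choose $E$ and $N$ so that $2|W|$ divides $N$, the tori are split, the component groups are constant, and the properties stated for these objects (reductive, affine, smooth, finite, surjective, and so on) persist.

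Let $L$, $\cO$, $t$ be as in the introduction, with algebraically closed residue field $k$ of characteristic $p\ge0$. We assume that $\cO$ is an $\cO_E[1/N]$-algebra. This excludes finitely many primes $p$, independently of $\lambda$ and $\gamma$.

Let $\bar L$ be a separable closure of $L$, with valuation $v$ normalized by $v(t)=1$. We write $x\equiv y$ if $v(x-y)>0$. The group $\Gamma=\Gal(\bar L/L)$ acts trivially on $k$, and its maximal prime-to-$p$ quotient is $\prod_{\ell\ne p}\ZZ_\ell$. By Steinberg's theorem (\cite[Theorem 1.9]{St1}, \cite[8.6]{BS}), $H^1(L,Q)$ is trivial for every connected reductive $L$-group $Q$.

\subsection{} For rational cocharacters, we write $\nu\le\nu'$ if $\nu'-\nu$ is a nonnegative rational combination of simple coroots. Let $\mu^\sharp$ be the class of $\mu\in X_*(T)$ in $\pi_1(G)=X_*(T)/\ZZ\Phi^\vee$, and put $t^\mu=\mu(t)$. The Kottwitz homomorphism $\kappa_G:G(L)\to\pi_1(G)$ takes the value $\mu^\sharp$ on $G(\cO)t^\mu G(\cO)$. The set $G_{\le\lambda}$ is the union of these double cosets over the dominant $\mu$ with $\mu\le\lambda$ and $\mu^\sharp=\lambda^\sharp$.

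An element $\gamma\in X(L)$ is \emph{regular semisimple} if
$$\gamma=hah^{-1},\qquad h\in H(\bar L),\quad a\in A(\bar L),\quad \alpha(a)\ne1\text{ for all }\alpha\in\Sigma.$$
Define $v(a)\in X_*(A)_\QQ$ by $\langle\chi,v(a)\rangle=v(\chi(a))$. We always choose $h$ so that $v(a)$ is dominant. Then $\nu=\nu_\gamma=v(a)$ is the \emph{Newton point}. It has the same image as $\kappa_G(\gamma)$ in $\pi_1(G)_\QQ$.

For $\tau\in\Gamma$, put $n_\tau=h^{-1}\tau(h)$. Then $n_\tau\tau(a)n_\tau^{-1}=a$. Both $a$ and $\tau(a)$ have connected centralizer $Z_G(A)$, and $A$ is the largest $\theta$-split central torus of that group. Hence $n_\tau\in N_H(A)(\bar L)$.

\subsection{}\label{def-o} Let $\lambda\in X_*(A)$ be dominant, and suppose that
\[\tag{$*$}\nu\le\lambda\quad\text{and}\quad\kappa_G(\gamma)=\lambda^\sharp.\]
Write $\lambda-\nu=\sum_{\beta\in J}c_\beta\beta^\vee$ with $J\subset\Delta$ and all $c_\beta>0$. Let $M\supset T$ be the connected reductive subgroup with root system
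$$\Phi_M=\Phi_J\cup\{\beta\in\Phi;\ \beta(a)\equiv1\}.$$
In the next section we check that $M$ is a subgroup as in \S\ref{pi0} and that $n_\tau\in M^\theta(\bar L)$. The cocycle $n_\tau$ therefore induces a homomorphism $\Gamma\to\pi_0(M^\theta)$. The target is killed by $2$, so the homomorphism factors through $\Gal(L(\sqrt t)/L)$. We define $o(\gamma,\lambda)$ to be its value on the nontrivial element. Theorem A now reads as follows.

\begin{thm}\label{main}
Let $\gamma\in X(L)$ be regular semisimple and let $\lambda\in X_*(A)$ be dominant. Then $X(\lambda,\gamma)\ne\emptyset$ if and only if $(*)$ holds and $o(\gamma,\lambda)=1$.
\end{thm}

\section{The invariant $o(\gamma,\lambda)$}

\subsection{} We assume $(*)$ throughout this section. Put
$$I=\{\beta\in\Delta-J;\ \langle\beta,\nu\rangle=0\},\qquad \Psi=\{\beta\in\Phi_I;\ \beta(a)\equiv1\}.$$
Let $\Sigma_J$ and $\Sigma_\Psi$ be the sets of nonzero restrictions to $A$ of $\Phi_J$ and $\Psi$.

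\begin{lem}\label{structure}
(1) The roots in $I$ are orthogonal to $J$ and to $\lambda$, and $\Phi_M=\Phi_J\sqcup\Psi$.

(2) $\Phi_M$ is a closed subsystem containing the roots trivial on $A$. Both $\Phi_J$ and $\Psi$ are $\theta$-stable.

(3) $\Sigma_M=\Sigma_J\sqcup\Sigma_\Psi$ is an orthogonal decomposition. The element $\lambda-\nu$ is a combination of the simple coroots of $\Sigma_J$ with all coefficients positive.
\end{lem}

\begin{proof}
For $\beta\in I$ we have
$$0\le\langle\beta,\lambda\rangle=\sum_{\beta'\in J}c_{\beta'}\langle\beta,\beta'^\vee\rangle\le0.$$
So $\beta$ is orthogonal to $\lambda$ and to $J$. A root with $\beta(a)\equiv1$ is orthogonal to the dominant element $\nu$, and hence lies in $\Phi_{J\cup I}=\Phi_J\sqcup\Phi_I$. This proves (1) and the first assertion of (2).

We have $\lambda-\nu=-\theta(\lambda-\nu)$. Modulo $\QQ\Delta_0^\vee$, the right side is $\sum_{\beta\in J-\Delta_0}c_\beta(-\theta\beta)^\vee$, a positive combination of positive coroots. So for $\beta\in J-\Delta_0$ the root $\theta\beta$ lies in $\Phi_{J\cup\Delta_0}=\Phi_J\sqcup\Phi_{I\cap\Delta_0}$. It is nontrivial on $A$, so it lies in $\Phi_J$. As $\theta$ fixes $\Delta_0$, it preserves $\Phi_J$. It also preserves $\{\beta;\ \beta(a)\equiv1\}$, and hence $\Psi$. Part (3) follows from this and the identity $\lambda-\nu=\frac12\sum_{\beta\in J}c_\beta(\beta^\vee-\theta\beta^\vee)$.
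\end{proof}

\begin{lem}\label{cocycle}
We have $n_\tau\in M(\bar L)$ for all $\tau\in\Gamma$.
\end{lem}

\begin{proof}
Let $\tilde G$ be a central extension of $G$ by a split torus, with simply connected derived group. Let $\tilde T$ be the preimage of $T$. Lift $\gamma$ to $\tilde\gamma\in\tilde G(L)$. By $(*)$ we can lift $\lambda$ to $\tilde\lambda\in X_*(\tilde T)$ with $\tilde\lambda^\sharp=\kappa_{\tilde G}(\tilde\gamma)$. Put $\tilde a=h^{-1}\tilde\gamma h$. Then $\tilde\lambda-v(\tilde a)=\lambda-\nu$ in $\QQ\Phi^\vee$.

The coset $n_\tau Z_G(A)(\bar L)$ contains an element normalizing $T$. Let $w\in W$ be its class. Since $Z_G(A)$ acts trivially on the preimage of $A$, we have $w(\tau\tilde a)=\tilde a$. In particular $w$ fixes $\nu$, so $w=w_Jw_I\in W_J\times W_I$.

Let $\bar T$ be the quotient of $\tilde T$ by the subtorus generated by the coroots of $J$. It is a maximal torus of a reductive group with root system $\Phi_I$. The derived group of this group is simply connected, because $X_*(\tilde T)/\ZZ\Phi_{J\cup I}^\vee$ is torsion free. The image of $t^{-\tilde\lambda}\tilde a$ in $\bar T(\bar L)$ has valuation zero. Let $s\in\bar T(k)$ be its reduction.

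Now $w_J$ acts trivially on $\bar T$, $w_I$ fixes $\tilde\lambda$, and $\tau$ acts trivially on $k$. Hence $w_I(s)=s$. The centralizer of $s$ is connected \cite[Theorem 8.1]{St2}, so $w_I$ is a product of reflections in roots $\beta\in\Phi_I$ with $\beta(s)=1$. These roots are the elements of $\Psi$. Thus $w$ lies in the Weyl group of $M$. As $Z_G(A)\subset M$, the lemma follows.
\end{proof}

\subsection{} Any other choice of $h$ has the form $hn$, where $n\in N_H(A)(\bar L)$ fixes $\nu$. This replaces $M$ by $n^{-1}Mn$ and $n_\tau$ by $n^{-1}n_\tau n\cdot n^{-1}\tau(n)$. The last factor lies in $Z_H(A)^\circ$. So the condition $o(\gamma,\lambda)=1$ does not depend on $h$. It depends on $\gamma$ only through its $H(L)$-orbit.

\subsection{}\label{examples} We compute $o(\gamma,\lambda)$ in three cases.

(1) Suppose that every simple restricted coroot occurs in $\lambda-\nu$. Then $J\supset\Delta-\Delta_0$, so $M=G$. Since $h^{-1}\tau(h)\in H^\circ$, we get $o(\gamma,\lambda)=1$.

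(2) Suppose that $Z_H(A)$ is connected. Then every $M^\theta$ is connected by \S\ref{pi0}(a), so $o(\gamma,\lambda)=1$. This covers the group case, $GL_{2n}/Sp_{2n}$ and $GL_{m+n}/GL_m\times GL_n$.

(3) Let $X=GL_n/O_n$. Then $\gamma$ is a symmetric matrix with distinct eigenvalues $a_1,\dots,a_n$, ordered by decreasing valuation. Consider the equivalence relation on $\{1,\dots,n\}$ generated by
$$i\sim i+1\ \text{ if }\ \sum_{j\le i}v(a_j)<\sum_{j\le i}\lambda_j,\qquad\quad i\sim j\ \text{ if }\ a_i/a_j\equiv1.$$
Then $M^\theta=\prod_BO_{|B|}$, where $B$ runs over the classes. By Lemma \ref{cocycle}, the sum $V_B$ of the eigenlines indexed by $B$ is defined over $L$. The columns of $h$ indexed by $B$ form an orthonormal basis of $V_B\otimes\bar L$, and $\tau$ multiplies their wedge product by the determinant of the $B$-block of $n_\tau$. So $o(\gamma,\lambda)=1$ if and only if the standard quadratic form has discriminant of even valuation on each $V_B$.

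\section{Torsors with prescribed local behavior}

\subsection{}\label{root} Let $R=\cO[[\e]]$ and let $S^\circ$ be its punctured spectrum. This is a Dedekind scheme whose closed points are the height one primes of $R$. For such a prime $\fp$, let $R_\fp$ be the \emph{completed} local ring and $K_\fp$ its fraction field. For example, $R_{(\e)}=L[[\e]]$, and $R_{(t)}$ has residue field $k((\e))$.

If $m$ is invertible in $k$, then $R[\e^{1/m}]$ is again a power series ring over $\cO$. By \emph{extracting a root of $\e$} we mean base change to this ring, which we then rename $R$. Data given at a prime are pulled back to every prime above it. There is only one prime above $(t)$, and only one above $(\e)$.

This base change is totally ramified at $(\e)$. Hence it does not change the monodromy group of a finite \'etale cover of an open subset of $S^\circ$ containing $(\e)$.

\begin{prop}\label{approx}
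Let $V\subset\Spec R[1/t\e]$ be a nonempty open subset and $P=S^\circ-V$. Let $\cF$ be a locally constant \'etale sheaf of finite $\FF_2$-vector spaces on $V$, unramified at $(\e)$. For $\fp\in P$, let $\xi_\fp\in H^1(K_\fp,\cF)$. Assume that $u_*\xi_\fp=0$ for every $\fp\in P$ and every homomorphism $u:\cF\to\FF_2$ on $V$. Then, after extracting a root of $\e$, there is a class in $H^1(V,\cF)$ that restricts to $\xi_\fp$ for every $\fp\in P$.
\end{prop}

\subsection{}\label{duality} We first recall local duality. Let $j:V\to S^\circ$ be the inclusion, and put $H^i_c(V,\cF)=H^i(S^\circ,j_!\cF)$. Comparing $j_!$ with $Rj_*$ gives an exact sequence
\[\tag{a}H^1(V,\cF)\to\bigoplus_{\fp\in P}H^1(K_\fp,\cF)\xrightarrow{\ \partial\ }H^2_c(V,\cF).\]
Let $\cG$ be the dual of $\cF$. There is a perfect pairing of finite groups, functorial in $\cF$,
\[\tag{b}H^2_c(V,\cF)\times H^1(V,\cG)\to\FF_2.\]
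Indeed, $\FF_2$ is a dualizing complex on the excellent regular scheme $\Spec R$, by Gabber's theorem \cite[Exp.~XVII, Th\'eor\`eme 0.2]{ILO}. Let $\cF_!$ be the extension of $\cF$ by zero to $\Spec R$, and $\mathfrak m$ the closed point. As $R$ is strictly henselian of dimension two, $H^3_{\mathfrak m}(\Spec R,\cF_!)$ is dual to $\mathrm{Ext}^1(\cF_!,\FF_2)=H^1(V,\cG)$. As the stalk of $\cF_!$ at $\mathfrak m$ is zero, $H^3_{\mathfrak m}(\Spec R,\cF_!)=H^2_c(V,\cF)$.

\subsection{} Let $\pi_n:V_n\to V$ be the \'etale cover obtained by adjoining a $2^n$-th root of $\e$, and let $V_\infty=\varprojlim V_n$. Let $g$ be a topological generator of $\Gal(V_\infty/V)\cong\ZZ_2$. The next lemma is proved by Grothendieck's geometric argument for the local monodromy theorem \cite[Exp.~I]{SGA7}.

\begin{lem}\label{nilp}
The operator $g-1$ is nilpotent on $H^1(V_\infty,\cG)$.
\end{lem}

\begin{proof}
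Let $V'\to V$ be a finite \'etale Galois cover trivializing $\cG$, and put $V'_\infty=V'\times_VV_\infty$. By the Hochschild--Serre sequence, it suffices to treat $H^q(V'_\infty,\FF_2)$ for $q\le1$.

By resolution of singularities for excellent surfaces \cite{Li}, there is a regular scheme $Z$, proper over $R$, that contains $V'$ as the complement of a strict normal crossings divisor. Let $Z_0$ be its closed fiber and $\rho:V'_\infty\to Z$ the natural map. Let $e$ be the product of the multiplicities of the components of the divisor of $\e$ on $Z$.

Let $z$ be a geometric point of $Z_0$. Let $\Pi$ be the maximal pro-$2$ quotient of the fundamental group of the preimage of $V'$ in the strict henselization of $Z$ at $z$. By Abhyankar's lemma, $\Pi$ is abelian. Since $\e$ vanishes at $z$, the image of $\Pi$ in $\ZZ_2$ contains $e\ZZ_2$. For $q\le1$, the stalk of $R^q\rho_*\FF_2$ at $z$ is $H^q(\Pi,C(\ZZ_2,\FF_2))$, where $C$ denotes continuous functions. A group acts trivially on its own cohomology, so $e\ZZ_2$ acts trivially on this stalk.

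Thus, if $2^d$ is the largest power of $2$ dividing $e$, then $(g-1)^{2^d}=g^{2^d}-1$ kills $R^q\rho_*\FF_2|_{Z_0}$ for $q\le1$. The lemma follows from proper base change and the Leray spectral sequence.
\end{proof}

\subsection{} We prove Proposition \ref{approx}. Choose $n$ such that $(g-1)^{2^n-1}$ kills $H^1(V_\infty,\cG)$. Let $\eta\in H^1(V_n,\cG)$. The pullback of its corestriction $\cores(\eta)\in H^1(V,\cG)$ to $V_\infty$ is
$$(1+g+\dots+g^{2^n-1})\eta=(g-1)^{2^n-1}\eta=0.$$
So $\cores(\eta)$ is inflated from $H^1(\ZZ_2,H^0(V_\infty,\cG))$. By \S\ref{root}, we have $H^0(V_\infty,\cG)=H^0(V,\cG)=\Hom(\cF,\FF_2)$, with trivial action of $\ZZ_2$. Hence $\cores(\eta)=u^\vee_*[V_1]$ for some $u:\cF\to\FF_2$, where $[V_1]\in H^1(V,\FF_2)$ is the class of the double cover.

Put $\xi=(\xi_\fp)_{\fp\in P}$. Under the pairing \S\ref{duality}(b),
$$\langle\partial\xi,\cores(\eta)\rangle=\langle\partial(u_*\xi),[V_1]\rangle=0.$$
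The map $\cF\to\pi_{n*}\pi_n^*\cF$ is dual to the trace map $\pi_{n*}\pi_n^*\cG\to\cG$, which induces $\cores$. As $\eta$ was arbitrary, $\partial\xi$ maps to zero in $H^2_c(V,\pi_{n*}\pi_n^*\cF)$. By \S\ref{duality}(a) for this sheaf and Shapiro's lemma, the pullback of $\xi$ comes from $H^1(V_n,\cF)$. \qed

\section{Converse to Mazur's inequality: Split case}

\subsection{} In this section $G$ is adjoint and simple, and $A=T$. The result will be applied to the adjoint simple factors of the groups $M'$. Let $G_{sc}$ be the simply connected cover, with maximal torus $T_{sc}$. Write $\Delta=\{\alpha_1,\dots,\alpha_r\}$, and let $\phi_i:SL_2\to G_{sc}$ be as in \S\ref{splitsub}.

\begin{thm}\label{split}
Let $\gamma=hah^{-1}\in X(L)$ be regular semisimple and let $\lambda$ be dominant. Assume one of the following.

(i) $\kappa_G(\gamma)=\lambda^\sharp$, and every simple coroot has positive coefficient in $\lambda-\nu$.

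(ii) $\lambda=0$, and $\alpha(a)\equiv1$ for all roots $\alpha$.

Then there is $y\in X(R[1/t])$ that is $H(R_{(t)})$-conjugate to an element of $t^\lambda T(R_{(t)})$, and whose value $y_0$ at $\e=0$ is $G_{sc}^\theta(L)$-conjugate to $\gamma$. Moreover $y_0\in G_{\le\lambda}$.
\end{thm}

The proof occupies the rest of this section.

\subsection{}\label{tilde} Let $\tilde G=(G_{sc}\times T_{sc})/Z(G_{sc})$, with $\theta$ acting by inversion on the second factor. This group has connected center, derived group $G_{sc}$ and adjoint group $G$. Define $\tilde T$, $\tilde H$ and $\tilde X$ as for $G$. Then $\theta$ inverts $\tilde T$, and $\tilde H^\circ=G_{sc}^\theta$. The quotient map $\det:\tilde G\to D=\tilde G/G_{sc}$ sends $\tilde H$ to $D[2]$. We fix an embedding $\tilde H\subset GL_d$. The quotient $GL_d/\tilde H$ is affine, because $\tilde H$ is reductive.

Extend the fundamental weights to characters $\omega_i$ of $\tilde T$. Let $E_i$ be the irreducible representation with lowest weight $-\omega_i$, and $\chi_i$ its character. Then $(\det,\chi_1,\dots,\chi_r)$ identifies $\tilde T/W$ with $D\times\bA^r$.

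Let $\tilde X^{rs}$ be the set of points of $\tilde X$ that are regular semisimple in $\tilde G$. Every such point is $\tilde H$-conjugate into the regular locus $\tilde T^{reg}$ \cite[\S7]{Ri}, on which $W$ acts freely. So $\tilde X^{rs}\to\tilde T^{reg}/W$ is smooth and its geometric fibers are single $\tilde H$-orbits. The stabilizers form a finite \'etale group scheme over $\tilde X^{rs}$, namely the twist of $\tilde T[2]$ by the $W$-torsor $\tilde T^{reg}\to\tilde T^{reg}/W$.

We lift $(\gamma,\lambda)$ to $\tilde\gamma\in\tilde G(L)$ and $\tilde\lambda\in X_*(\tilde T)$ with $\det\tilde\gamma=\det t^{\tilde\lambda}$. In case (i), take any lifts and multiply $\tilde\gamma$ by a central element. This is possible because $\kappa_G(\gamma)=\lambda^\sharp$ and $Z(\tilde G)(\cO)\to D(\cO)$ is surjective. In case (ii), take $\tilde\lambda=0$ and $\tilde\gamma=h\tilde ah^{-1}$, where $\tilde a\in T_{sc}(\bar L)$ is the lift of $a$ with trivial reduction. Then $\tilde\gamma$ is the only lift of $\gamma$ to $G_{sc}(\bar L)$ whose eigenvalues on the $E_i$ are all $\equiv1$, so it is defined over $L$. In both cases $\tilde\gamma\in\tilde X^{rs}(L)$, since we may take $h\in H^\circ(\bar L)$ by \S\ref{pi0}(a) and then lift $h$ to $G_{sc}^\theta(\bar L)$.

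Put
$$f=\big(t^{\langle\omega_i,\tilde\lambda\rangle}\chi_i\big)_{1\le i\le r},\qquad Y=\{x\in\tilde X_L;\ \det x=\det t^{\tilde\lambda}\}.$$
Looking at eigenvalues, we see that $f(\tilde\gamma)\equiv0$ in case (i) and $f(\tilde\gamma)\equiv f(1)$ in case (ii).

\subsection{} We need a symmetrized form of Steinberg's section, and an element with Coxeter monodromy.

\begin{lem}\label{section}
The morphism $f:Y\to\bA^r_L$ has a section $\sigma$.
\end{lem}

\begin{proof}
Write $\Delta=\Delta_1\sqcup\Delta_2$ with no two adjacent vertices in the same part. We can label the parts so that the fundamental coweights of $\Delta_1$ generate $\pi_1(G)$. Indeed, one fundamental coweight suffices except in type $D_{2m}$, where the two spin vertices suffice and lie in the same part. So there is $\mu\in\tilde\lambda+\ZZ\Phi^\vee$ orthogonal to $\Delta_2$.

Consider the following elements of $SL_2$:
$$g(z)=\frac1{\sqrt2}\begin{pmatrix}1&z/2\\0&1\end{pmatrix}\begin{pmatrix}1&\sqrt{-1}\\ \sqrt{-1}&1\end{pmatrix},\qquad
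g(z)\,{}^tg(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}0&\sqrt{-1}\\ \sqrt{-1}&0\end{pmatrix}.$$
For $z\in\bA^r$ and $j=1,2$, put $g_j=\prod_{\alpha_i\in\Delta_j}\phi_i(g(z_i))$. The factors in each product commute. Define
$$\sigma_0(z)=\iota(g_1)g_2\,t^\mu\,\iota(g_2)g_1.$$
This has the form $g't^\mu\iota(g')$ with $g'\in G_{sc}$, so it lies in $Y$. As $t^\mu$ commutes with $\iota(g_2)$, it is conjugate to
$$g_1\iota(g_1)\,g_2\iota(g_2)\,t^\mu=\Big(\prod_iu_i(z_i)\dot s_i\Big)t^\mu.$$
Here $u_i$ parametrizes the root group of $\alpha_i$, $\dot s_i$ represents the simple reflection, and the factors from $\Delta_1$ come first.

Over $\bar L$, write $t^\mu$ as a central element times an element of $T_{sc}$, and absorb the latter into the last $\dot s_i$. By \cite[Theorem 7.9]{St1}, the fundamental characters of $G_{sc}$ map $\prod_iu_i(\bA^1)\dot s_i$ isomorphically onto $\bA^r$. The central element only rescales the $\chi_i$. Hence $f\circ\sigma_0$ is an automorphism of $\bA^r_L$, and we take $\sigma=\sigma_0\circ(f\circ\sigma_0)^{-1}$.
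\end{proof}

\begin{lem}\label{coxeter}
Let $c=s_1\cdots s_r\in W$, let $n$ be its order, and let $\tau$ generate the Galois group of the extension $L_n/L$ of degree $n$. There is $b\in\tilde T^{reg}(L_n)$ with
$$\tau(b)=c(b),\qquad\det b=\det t^{\tilde\lambda},\qquad f(b)\in f(\tilde\gamma)+t\cO^r.$$
Moreover $(1-c)X_*(\tilde T)=\ZZ\Phi^\vee$.
\end{lem}

\begin{proof}
Let $\varpi$ be a uniformizer of $L_n$ with norm $t$. For $s\in T_{sc}(L_n)$ with trivial reduction, put
$$b=\prod_{j=0}^{n-1}(c^{-1}\tau)^j\big(\tilde\lambda(\varpi)s\big).$$
The first two conditions hold, and so $f(b)\in L^r$. The allowed $s$ are Zariski dense in the Weil restriction of $T_{sc}$, and the twisted norm is a surjection from this torus to a form of $T_{sc}$. So we can choose $s$ with $b$ regular.

In case (ii), $b$ has trivial reduction, so $f(b)\equiv f(1)$. In case (i), $v(b)$ is fixed by $c$ and hence central. Thus $\tilde\lambda-v(b)$ is the element $\lambda$ of $\QQ\Phi^\vee$. Its coefficients are positive, so $f(b)\equiv0$.

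Finally, $X_*(\tilde T)$ maps onto the coweight lattice. The elements $(1-c)\omega_i^\vee=s_1\cdots s_{i-1}\alpha_i^\vee$ form a basis of $\ZZ\Phi^\vee$, which gives the last assertion.
\end{proof}

\subsection{}\label{path} We now deform the invariants of $\tilde\gamma$. The morphism
$$\psi:T_{sc}\to\bA^r,\qquad s\mapsto f(t^{\tilde\lambda}s),$$
is defined over $\cO$. The $i$-th coordinate of its special fiber $\bar\psi$ is the sum, with multiplicities, of the weights $\chi$ of $E_i$ with $\langle\chi+\omega_i,\tilde\lambda\rangle=0$. Its lowest term is $e^{-\omega_i}$. So the logarithmic Jacobian of $\bar\psi$ has lowest term $\pm e^{-\sum\omega_i}$ and is nonzero. Hence $\bar\psi$ is finite, \'etale and surjective over a dense open subset $\Omega\subset\bA^r_k$. The map $\bar\psi$ is defined over $\ZZ$ and depends only on the set of simple roots orthogonal to $\lambda$. By \S\ref{field}, we may therefore assume that its degree is less than $p$ if $p>0$.

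Put
$$\mathbf f=f(\tilde\gamma)+\e\,\frac{f(b)-f(\tilde\gamma)}t+\e(\e-t)\,q\ \in\cO[\e]^r,$$
where $q\in\cO^r$ is chosen so that $\mathbf f(1)\bmod t$ lies in $\Omega$. Then
$$\mathbf f(0)=f(\tilde\gamma),\qquad\mathbf f(t)=f(b),\qquad\mathbf f\bmod t\in\Omega(k((\e))).$$

Let $x=\sigma(\mathbf f)\in Y(R[1/t])$, and let $U\subset\Spec R[1/t]$ be the open set where $x$ is regular semisimple. It contains the primes $(\e)$ and $(\e-t)$. Let $\cF$ be the stabilizer of $x$ in $\tilde H$ over $U$.

The sheaf $\cF$ is the twist of $\tilde T[2]=X_*(\tilde T)/2$ by a $W$-torsor. The fiber of this torsor at $\e=t$ is the orbit of $b$, so its monodromy group contains a conjugate of $c$. By Lemma \ref{coxeter}, the coinvariants of $c$ on $X_*(\tilde T)/2$ are $X_*(D)/2=D[2]$. Therefore
\[\tag{a}\text{every homomorphism }\cF\to\FF_2\text{ factors through }\det:\cF\to D[2].\]
This remains true on any nonempty open subset of $U$. By \S\ref{root}, it also remains true after extracting a root of $\e$.

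After extracting a root of $\e$, the point $\mathbf f\bmod t$ lifts to $T_{sc}(k((\e)))$ along $\bar\psi$. Hensel's lemma then gives $s\in T_{sc}(R_{(t)})$ with $f(t^{\tilde\lambda}s)=\mathbf f$.

\subsection{} Let $V=U-\{(\e)\}$ and $P=S^\circ-V$. For each $\fp\in P$ we choose $x_\fp\in Y(K_\fp)$ with $f(x_\fp)=\mathbf f$, as follows.
\begin{itemize}
\item For $\fp=(t)$, let $x_\fp=t^{\tilde\lambda}s$.
\item For $\fp=(\e)$, let $x_\fp\in Y(L[[\e]])$ be a lift of $\tilde\gamma$. It exists because $f:Y\to\bA^r_L$ is smooth at $\tilde\gamma$.
\item For all other $\fp$, let $x_\fp=x\in Y(R_\fp)$.
\end{itemize}
The scheme $\cT_\fp=\{g\in\tilde H;\ gxg^{-1}=x_\fp\}$ is an $\cF$-torsor over $K_\fp$. Its inclusion in $\tilde H$ trivializes the induced $\tilde H$-torsor, and hence also the induced $D[2]$-torsor. By \S\ref{path}(a), the classes of the $\cT_\fp$ satisfy the hypothesis of Proposition \ref{approx}. So, after extracting a further root of $\e$, there is an $\cF$-torsor $\cT$ on $V$ with isomorphisms $\cT_{K_\fp}\cong\cT_\fp$ for all $\fp\in P$.

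Let $\cE=\cT\times^\cF\tilde H$. Since $\cF$ fixes $x$, the point $x$ defines a section $\tilde y$ of $\cE\times^{\tilde H}\tilde X$ over $V$. Over $K_\fp$ the torsor $\cE$ has the trivialization just described, and in this trivialization $\tilde y$ equals $x_\fp$. We use these trivializations to glue $\cE$ to the trivial torsors over the rings $R_\fp$ \cite{BL}. This extends $\cE$ to $S^\circ$.

Every $\tilde H$-torsor on $S^\circ$ is trivial, by the argument of \cite[Th\'eor\`eme 6.13]{CS}. Namely, the associated vector bundle of rank $d$ is trivial, because reflexive modules over a regular local ring of dimension two are free. The torsor is then given by a morphism $S^\circ\to GL_d/\tilde H$. This extends to $\Spec R$, because the target is affine. The extended torsor is trivial, because $R$ is strictly henselian.

A trivialization of $\cE$ over $S^\circ$ turns $\tilde y$ into a point of $\tilde X(V)$ that is $\tilde H(R_\fp)$-conjugate to $x_\fp$ for each $\fp\in P$. For $\fp\ne(t)$ we have $x_\fp\in\tilde X(R_\fp)$. Hence $\tilde y\in\tilde X(R[1/t])$, and its value $\tilde y_0$ at $\e=0$ is $\tilde H(L)$-conjugate to $\tilde\gamma$. As $\tilde H(\cO)$ meets every component of $\tilde H$, we may conjugate $\tilde y$ by $\tilde H(\cO)$ and assume that $\tilde y_0$ is $G_{sc}^\theta(L)$-conjugate to $\tilde\gamma$.

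Finally, $\tilde y$ is $\tilde H(R_{(t)})$-conjugate to $t^{\tilde\lambda}s$. So the matrix entries of $t^{\langle\omega_i,\tilde\lambda\rangle}\tilde y$ on $E_i$ lie in $R[1/t]\cap R_{(t)}=R$, and those of $t^{\langle\omega_i,\tilde\lambda\rangle}\tilde y_0$ lie in $\cO$. Write $\tilde y_0\in\tilde G(\cO)t^\mu\tilde G(\cO)$ with $\mu$ dominant. Then $\langle\omega_i,\tilde\lambda-\mu\rangle\ge0$ for all $i$. Also $\tilde\lambda-\mu\in\ZZ\Phi^\vee$, because $\det\tilde y_0=\det t^{\tilde\lambda}$. Thus $\tilde y_0\in\tilde G_{\le\tilde\lambda}$. The image $y$ of $\tilde y$ in $G$ has the properties stated in Theorem \ref{split}. \qed

\section{Converse to Mazur's inequality: General case}

\subsection{} We return to an arbitrary pair $(G,\theta)$. Assume that $(*)$ holds and that $o(\gamma,\lambda)=1$. Let $M$ be as in \S\ref{def-o}, and let $M'$, $\cN$, $\cN'$ be as in \S\ref{splitsub}.

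\begin{lem}\label{reduce}
The element $\gamma$ is $H(L)$-conjugate to $mam^{-1}\in M'(L)$ for some $m\in(M'^\theta)^\circ(\bar L)$.
\end{lem}

\begin{proof}
By assumption, $n_\tau\in\cN(\bar L)$ for all $\tau$. The order of $\cN'$ is invertible in $k$. By \S\ref{splitsub}(a) and the structure of $\Gamma$, the induced homomorphism $\Gamma\to\pi_0(\cN)$ lifts to a homomorphism $n':\Gamma\to\cN'$.

Apply Steinberg's theorem to the twist of $\cN^\circ=Z_H(A)^\circ$ by $n'$. It gives $z\in\cN^\circ(\bar L)$ with $n'_\tau=z^{-1}n_\tau\tau(z)$. Replacing $h$ by $hz$ does not change $a$, so we may assume that $n=n'$. Now apply Steinberg's theorem to $(M'^\theta)^\circ$. It gives $m\in(M'^\theta)^\circ(\bar L)$ with $n_\tau=m^{-1}\tau(m)$. Then $hm^{-1}$ lies in $H(L)$ and conjugates $mam^{-1}$ to $\gamma$.
\end{proof}

\subsection{} We prove that $X(\lambda,\gamma)\ne\emptyset$. By Lemma \ref{reduce} we may assume that $\gamma=mam^{-1}\in M'(L)$. Write the adjoint group of $M'$ as a product $\prod_jG_j$ of simple groups. Each $G_j$ is $\theta$-stable, since $\theta$ acts by $-1$ on the roots of $M'$. Let $\gamma_j$, $\lambda_j$, $\nu_j$ be the images of $\gamma$, $\lambda$, $\nu$. Then $\gamma_j$ is regular semisimple with Newton point $\nu_j$, and $\lambda_j$ is dominant.

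If the roots of $G_j$ lie in $\Sigma_\Psi$, then condition (ii) of Theorem \ref{split} holds by Lemma \ref{structure}(1).

Otherwise they lie in $\Sigma_J$, and we claim that condition (i) holds. The positivity of the coefficients is Lemma \ref{structure}(3). To compare Kottwitz invariants, let $\delta\in X_*(A)$ represent $\kappa_{M'}(t^\lambda)-\kappa_{M'}(\gamma)$. Modulo $\QQ\Sigma_M^\vee$ it is congruent to $\lambda-\nu$, hence to zero. So $\delta=\delta_J+\delta_\Psi$ with $\delta_J\in\QQ\Sigma_J^\vee\subset\QQ\Phi_J^\vee$ and $\delta_\Psi\in\QQ\Sigma_\Psi^\vee\subset\QQ\Phi_I^\vee$. By $(*)$ we have $\delta\in\ZZ\Phi^\vee$. As $I$ and $J$ are disjoint sets of simple roots, $\delta_J\in\ZZ\Phi_J^\vee$. By \S\ref{pi0}(b), $\delta_J$ lies in $\ZZ\Sigma_M^\vee$, which is the coroot lattice of $M'$. Hence $\kappa_{G_j}(\gamma_j)=\lambda_j^\sharp$, as claimed.

Apply Theorem \ref{split} to each $G_j$. Let $g\in M'^\theta(L)\subset H(L)$ be the image of the resulting element of $\prod_jG_{j,sc}^\theta(L)$. Then
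$$g^{-1}\gamma g\in M'(\cO)t^\mu M'(\cO),$$
where $\mu\in X_*(A)$ is dominant for $M'$ and $\mu_j\le\lambda_j$ for all $j$. The elements $\mu$, $\nu$ and $\lambda$ are congruent modulo $\QQ\Sigma_M^\vee$. So $\mu$ lies in the convex hull of the orbit of $\lambda$ under the Weyl group of $M'$, and hence in the convex hull of $W\lambda$. Also $\mu^\sharp=\kappa_G(\gamma)=\lambda^\sharp$. Therefore $g^{-1}\gamma g\in G_{\le\lambda}$. This proves the ``if'' part of Theorem \ref{main}.

\section{Mazur's inequality and the vanishing of $o(\gamma,\lambda)$}\label{nec}

\subsection{}\label{mazur} Suppose that $X(\lambda,\gamma)\ne\emptyset$. After conjugating by $H(L)$, we may assume that $\gamma\in G_{\le\lambda}$. Then $\kappa_G(\gamma)=\lambda^\sharp$.

Let $\omega$ be a dominant weight and $E$ the Weyl module over $\cO$ with lowest weight $-\omega$. The operator $t^{\langle\omega,\lambda\rangle}\gamma$ preserves $E$. So its eigenvalues $t^{\langle\omega,\lambda\rangle}\chi(a)$ are integral, where $\chi$ runs over the weights of $E$. Taking $\chi=-\omega$ gives $\langle\omega,\lambda-\nu\rangle\ge0$. Thus $(*)$ holds, as in \cite{KV}. Let $J$, $I$ and $M$ be as in Section 2.

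\subsection{}\label{proj} For each subset $J\subset\Delta$, fix once and for all a dominant weight $\omega$ such that $J=\{\beta\in\Delta;\ \langle\omega,\beta^\vee\rangle=0\}$. For our $J$ we then have $\langle\omega,\lambda\rangle=\langle\omega,\nu\rangle$.

Partition the weights $\chi$ of $E$ according to the residue $c\in k$ of $t^{\langle\omega,\lambda\rangle}\chi(a)$. Let $e=(e_c)$ be the family of projectors onto the corresponding sums of weight spaces. It is determined by a partition of a finite set. So it makes sense over $\bar\QQ$, and only finitely many families occur as $\gamma$ and $\lambda$ vary.

\begin{lem}\label{finite}
The group $M$ fixes $e$, and the orbit map $H/M^\theta\to\prod_c\End(E)$ is finite.
\end{lem}

\begin{proof}
By \S\ref{field} we may work over $\bar\QQ$. The stabilizer of $e$ in $G$ contains $T$. We determine which root vectors $X_\beta$ commute with $e$. Let $v_0\in E$ be a lowest weight vector. Its residue $c$ is nonzero.

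If $\beta(a)\equiv1$, then $X_\beta$ clearly commutes with $e$.

Let $\beta\in\Phi_J$. Let $E'$ be the sum of the weight spaces with $\chi+\omega\in\ZZ\Phi_{J\cup I}$. Both $E'$ and the sum of the other weight spaces are stable under $X_\beta$. The root vectors of $\Phi_J$ kill $v_0$ and commute with those of $\Phi_I$. So $E'$ is generated from $v_0$ by the root vectors of $\Phi_I$, and $X_\beta$ kills $E'$. It follows that all weights of $E'$ have $c\ne0$. All other weights have $c=0$, since the simple roots outside $J\cup I$ are positive on $\nu$. Hence $X_\beta$ commutes with $e$.

Let $\beta$ be a positive root outside $\Phi_M$. Then $\langle\omega,\beta^\vee\rangle>0$, so $X_{-\beta}X_\beta v_0\ne0$. The vectors $v_0$ and $X_\beta v_0$ have different residues, because $\beta(a)\not\equiv1$. So neither $X_\beta$ nor $X_{-\beta}$ commutes with $e$.

Thus $M$ is the identity component of the stabilizer of $e$. Since $T$ fixes $e$, the orbit of $e$ under a Borel subgroup containing $T$ is the orbit of a unipotent group, and hence is closed. So the $G$-orbit of $e$ is closed, and $G/M\to\prod_c\End(E)$ is finite. Finally, a comparison of tangent spaces shows that all $H$-orbits in $(G/M)^\theta$ are open. They are therefore closed, and $H/M^\theta\to G/M$ is a closed immersion.
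\end{proof}

\subsection{} We finish the proof of Theorem \ref{main}. The operator $t^{\langle\omega,\lambda\rangle}\gamma$ preserves $E$. By Hensel's lemma, $E$ is a direct sum of stable submodules indexed by the residues $c$ of its eigenvalues. The projectors onto these submodules are the $he_ch^{-1}$, which therefore lie in $\End_\cO(E)$.

By Lemma \ref{cocycle}, the coset $hM^\theta$ is an $L$-point of $H/M^\theta$. We have just seen that its image under the finite map of Lemma \ref{finite} is integral. So it is an $\cO$-point. The map $H\to H/M^\theta$ is smooth and surjective, so this point lifts to some $h_0\in H(\cO)$. Then $m=h_0^{-1}h$ lies in $M^\theta(\bar L)$, and
$$n_\tau=m^{-1}\tau(m)\in(M^\theta)^\circ(\bar L)\qquad\text{for all }\tau\in\Gamma.$$
Hence $o(\gamma,\lambda)=1$. \qed

\begin{thebibliography}{SGA7}

\bibitem[BL]{BL} A. Beauville and Y. Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I \textbf{320} (1995).

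\bibitem[BS]{BS} A. Borel and T. A. Springer, \emph{Rationality properties of linear algebraic groups II}, T\^ohoku Math. J. \textbf{20} (1968).

\bibitem[Bo]{Bo} A. Bouthier, \emph{Dimension des fibres de Springer affines pour les groupes}, Transform. Groups \textbf{20} (2015).

\bibitem[Ch]{Ch} J. Chi, \emph{Geometry of Kottwitz--Viehmann varieties}, arXiv:1805.08770.

\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. \textbf{244} (1979).

\bibitem[GG]{GG} G. Gallego and O. Garc\'ia-Prada, \emph{Multiplicative Higgs bundles and involutions}, arXiv:2304.02553.

\bibitem[HL]{HL} T. Hameister and S. Leslie, \emph{Relative Hitchin fibrations and endoscopy for unitary Friedberg--Jacquet varieties}, arXiv:2610.30366.

\bibitem[He]{He} X. He, \emph{Kottwitz--Rapoport conjecture on unions of affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

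\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

\bibitem[KR]{KR} B. Kostant and S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971).

\bibitem[KV]{KV} R. Kottwitz and E. Viehmann, \emph{Generalized affine Springer fibers}, arXiv:1003.2135.

\bibitem[La]{La} J. Laga, \emph{Graded Lie algebras, compactified Jacobians and arithmetic statistics}, arXiv:2204.02048.

\bibitem[Le]{Le} S. Leslie, \emph{On the stabilization of relative trace formulae: descent and the fundamental lemma}, Adv. Math. \textbf{394} (2022).

\bibitem[Li]{Li} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978).

\bibitem[Lo]{Lo} O. Loos, \emph{Symmetric spaces II: Compact spaces and classification}, Benjamin, 1969.

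\bibitem[Ri]{Ri} R. W. Richardson, \emph{Orbits, invariants, and representations associated to involutions of reductive groups}, Invent. Math. \textbf{66} (1982).

\bibitem[RT]{RT} B. Romano and J. A. Thorne, \emph{$E_8$ and the average size of the $3$-Selmer group of the Jacobian of a pointed genus-$2$ curve}, arXiv:1804.07702.

\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem[St1]{St1} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965).

\bibitem[St2]{St2} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[Wa]{Wa} X. G. Wang, \emph{Multiplicative Hitchin fibrations and the fundamental lemma}, arXiv:2402.19331.

\end{thebibliography}

\end{document}
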